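\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\va}{\varepsilon}

\begin{document}

\title[Short proofs for the dual Yamabe flow]{Short proofs for the dual Yamabe flow and related integral flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of J. Xiong on the flow $\pa_t u^m=\K u$, where $\K$ is a potential of Riesz type on a compact manifold. They concern the asymptotic profile of solutions, the decay of the dual $Q$ curvature along the critical flow, and convergence on the sphere. Gronwall's inequality replaces the local regularity theory, a single differential inequality replaces the iteration of curvature estimates, and an invariant convex cone replaces the moving spheres procedure. The curvature decay is obtained in every $L^q$ with $q<\infty$.
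\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}
Hamilton's Yamabe flow deforms a metric, within its conformal class, toward one of constant scalar curvature. Its convergence theory is due to Chow \cite{Chow}, Ye \cite{Ye}, Schwetlick-Struwe \cite{SS} and Brendle \cite{Br1,Br2}; for a fractional version see Jin-Xiong \cite{JX}. For conformally invariant operators of order higher than two, a parabolic flow need not keep the conformal factor positive. Gursky-Malchiodi \cite{GM} therefore treated the Paneitz operator $P$ by means of the nonlocal flow
\[
\pa_t w=-w+\mu(t)P^{-1}\big(|w|^{\frac{n+4}{n-4}}\big),
\]
which preserves positivity when the Green's function is positive. Under their curvature assumptions, Gong-Lee-Wei \cite{GLW} recently proved convergence for arbitrary initial energy on manifolds that are not conformal to the sphere.

Xiong \cite{X} studied flows of this kind for general kernels of Riesz type and general powers. His proofs, the only ones known to us, use a local regularity theory for integral inequalities, several bootstrap arguments, the method of moving spheres and the \L ojasiewicz-Simon inequality. The aim of this paper is to show that much less is needed once the flow is treated throughout as an order preserving ordinary differential equation in the space of continuous functions.

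\subsection{The framework and main theorems}
Let $(M,g_0)$ be a compact connected Riemannian manifold of dimension $n\ge1$ and let $0<\sigma<n/2$. We fix a kernel $K_0:M\times M\to(0,\infty]$ that is continuous off the diagonal and satisfies, for some $\Lambda\ge1$,
\begin{equation}\label{eq:K}
K_0(X,Y)=K_0(Y,X),\qquad \Lambda^{-1}\le d_{g_0}(X,Y)^{n-2\sigma}K_0(X,Y)\le\Lambda\quad(X\ne Y).
\end{equation}
The gradient bound on $K_0$ assumed in \cite{X} will not be needed. Put
\[
\K f(X)=\int_M K_0(X,Y)f(Y)\,\ud vol_{g_0}(Y).
\]
Given $m>0$ and a continuous function $u_0\ge0$, $u_0\not\equiv0$, consider
\begin{equation}\label{eq:IP}
\pa_tu^m=\K u,\qquad u(\cdot,0)=u_0,
\end{equation}
and its steady problem
\begin{equation}\label{eq:steady}
\K S=S^m,\qquad S>0,\quad S\in C^0(M).
\end{equation}
The following three results are Theorems 1.1, 1.2 and 1.3 of \cite{X}.

\begin{thm}\label{thm:A}
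Let $u\ge0$ solve \eqref{eq:IP} with $u^m\in C^1([0,T^*);C^0(M))$, where $T^*$ is maximal. Write $c_m=(|m-1|/m)^{\frac1{m-1}}$.
\begin{itemize}
\item[(i)] For $m>1$, we have $T^*=\infty$, problem \eqref{eq:steady} has exactly one solution $S$, and
\[
\|t^{-\frac1{m-1}}u(t)-c_mS\|_{C^0(M)}=O(1/t)\quad\mbox{as }t\to\infty.
\]
\item[(ii)] For $\frac{n-2\sigma}{n+2\sigma}<m<1$, we have $T^*<\infty$, and there is a solution $S$ of \eqref{eq:steady} with
\[
\|(T^*-t)^{\frac1{1-m}}u(t)-c_mS\|_{C^0(M)}\to0\quad\mbox{as }t\uparrow T^*.
\]
\item[(iii)] For $m=\frac{n-2\sigma}{n+2\sigma}$, we have $T^*<\infty$, and $(T^*-t)^{\frac1{1-m}}\|u(t)\|_{L^{\frac{2n}{n+2\sigma}}(M)}$ has a finite positive limit as $t\uparrow T^*$.
\end{itemize}
\end{thm}

Now let $m=\frac{n-2\sigma}{n+2\sigma}$. The \emph{dual $Q$ curvature} of the metric $g=u^{\frac4{n+2\sigma}}g_0$ is $Q^g_{K_0}=u^{-m}\K u$, and $\ud vol_g=u^{m+1}\,\ud vol_{g_0}$. The normalized flow is
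\begin{equation}\label{eq:main}
\pa_tu^m=\K u-a(t)u^m,\qquad u(\cdot,0)=u_0,
\end{equation}
where
\[
a(t)=\int_MQ^g_{K_0}\,\ud vol_g=\int_Mu\,\K u\,\ud vol_{g_0}.
\]
We do not assume that the initial volume is one. When $K_0$ is the Green's function of a conformally invariant operator, \eqref{eq:main} is the \emph{dual Yamabe flow}.

\begin{thm}\label{thm:B}
Problem \eqref{eq:main} has exactly one solution with $u^m\in C^1([0,\infty);C^0(M))$. It is positive for $t>0$. As $t\to\infty$, $a(t)$ tends to a positive constant, and
\[
\int_M|Q^g_{K_0}-a(t)|^q\,\ud vol_g\to0\qquad\mbox{for every }1\le q<\infty.
\]
\end{thm}

In \cite{X} this is stated for $q\le\frac{3n+2\sigma}{n-2\sigma}$, and the estimate behind it, \cite[Proposition 5.4]{X}, covers $q<\frac{3n+2\sigma}{n-2\sigma}$.

On the unit sphere $\Sn\subset\R^{n+1}$, the Green's function of the conformally invariant operator of order $2\sigma$ is
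\begin{equation}\label{eq:sphere}
K_0(\xi,\zeta)=c_{n,\sigma}|\xi-\zeta|^{2\sigma-n},
\end{equation}
with a constant $c_{n,\sigma}>0$. The standard bubbles are
\[
\bar U_{\xi_0,\lambda}(\xi)=\Big(\frac{2\lambda}{2+(\lambda^2-1)(1-\xi\cdot\xi_0)}\Big)^{\frac{n+2\sigma}2},\qquad \xi_0\in\Sn,\ \lambda>0.
\]

\begin{thm}\label{thm:C}
Let $M=\Sn$, let $K_0$ be given by \eqref{eq:sphere}, and let $u_0^m\in C^1(\Sn)$. Then the solution of \eqref{eq:main} belongs to $C^1(\Sn\times(0,\infty))$, and $u(t)\to c\,\bar U_{\xi_0,\lambda}$ uniformly as $t\to\infty$, for some $c,\lambda>0$ and $\xi_0\in\Sn$.
\end{thm}

From \cite{X} we keep the overall plan, the comparison with separable solutions, and the monotone quotient that gives the blow-up rate. The last device goes back to Berryman-Holland \cite{BH}. No result of \cite{X} is used without proof. The simplifications are as follows.

First, no localization or smallness is needed for regularity. The blow-up criterion follows from Gronwall's inequality in one $L^q$ space (Lemma \ref{lem:blowup}), even at the critical exponent. The subcritical sup bound follows from one sublinear estimate (Proposition \ref{prop:sub}). These replace \cite[Lemma 3.2, Theorem 3.3, Proposition 3.4, Lemma 4.3]{X} and the bootstrap arguments built on them.

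Second, in \cite{X} the $L^q$ norms of the curvature are estimated by an iteration over three ranges of $q$, in the spirit of \cite{SS,Br1}, because the nonlocal term has no sign. We absorb this term for all large $q$ at once, by the pointwise inequality \eqref{eq:split}.

Third, the Harnack inequality on $\Sn$ still comes from conformal reflections, as in Ye \cite{Ye} and \cite{JX,X}, and from the kernel comparison of Chen-Li-Ou \cite{CLO} and Li \cite{Li}. But no sphere is moved. Reflections of one fixed radius define a convex cone that the Picard iteration preserves, and membership in this cone is already the Harnack inequality. Chow-Gulliver \cite{CG} read off Lipschitz bounds from reflection inequalities in a similar way.

Finally, as in \cite{X}, convergence rests on the idea of Simon \cite{Sim}; see also Jendoubi \cite{J}. In \cite{X} the infinite dimensional gradient inequality is quoted and the details of the convergence argument are omitted. We prove both. A finite rank approximation of $\K$ reduces the inequality to the classical one of \L ojasiewicz, with no Fredholm theory and no estimates for the linearized flow.

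Apart from textbook analysis, we quote only the Hardy-Littlewood-Sobolev inequality, the finite dimensional \L ojasiewicz inequality and, in order to name the limit in Theorem \ref{thm:C}, the classification theorem of \cite{CLO,Li}.

\medskip

Section \ref{s:sep} collects the properties of $\K$ and constructs the separable solutions. Section \ref{s:ex} contains the blow-up criterion. In Section \ref{s:bounds} we prove parts (i) and (iii) of Theorem \ref{thm:A} and bound the rescaled subcritical flow. Section \ref{s:crit} contains the proof of Theorem \ref{thm:B} and the Harnack inequality. In Section \ref{s:conv} we show that bounded rescaled solutions converge, which gives Theorem \ref{thm:A}(ii) and Theorem \ref{thm:C}.

\medskip

\textbf{Notations}: We set $p=1/m$ and $p_*=\frac{n+2\sigma}{n-2\sigma}$. In terms of $w=u^m$, problem \eqref{eq:IP} reads
\begin{equation}\label{eq:w}
\pa_tw=\K(w^p),\qquad w(0)=u_0^m.
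\end{equation}
Integrals with no measure indicated are over $M$ with respect to $\ud vol_{g_0}$, and $\|\cdot\|_q$ is the corresponding $L^q$ norm. Positive constants $c,C$ may depend on the data, the exponents and the solution, but never on time.

\section{Potential estimates and separable solutions}\label{s:sep}

By \eqref{eq:K} and H\"older's inequality,
\begin{equation}\label{eq:easy}
\K f\ge c\|f\|_1\quad\mbox{if }f\ge0,\qquad\quad \|\K f\|_\infty\le C\|f\|_r\quad\mbox{if }r>\frac n{2\sigma}.
\end{equation}
The Hardy-Littlewood-Sobolev inequality \cite[Chapter V]{St}, applied in finitely many charts, gives
\begin{equation}\label{eq:HLS}
\|\K f\|_q\le C\|f\|_r\qquad\mbox{if }\ \frac1r=\frac1q+\frac{2\sigma}n,\quad 1<r<q<\infty.
\end{equation}
If $p\le p_*$, then $\frac{p+1}p\ge\frac{2n}{n+2\sigma}$, and so
\begin{equation}\label{eq:HLS2}
\Big|\int f\,\K f\Big|\le C\|f\|_{\frac{p+1}p}^2.
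\end{equation}

\begin{lem}\label{lem:rank}
For every $\delta>0$ there is a finite rank operator $\F:L^2(M)\to C^0(M)$ such that $\|(\K-\F)f\|_q\le\delta\|f\|_q$ for $q=2$ and $q=\infty$. In particular, $\K$ is a compact operator on $C^0(M)$.
\end{lem}

\begin{proof}
The kernel $\min\{K_0,j\}$ is continuous on $M\times M$. By the Stone-Weierstrass theorem it is a uniform limit of finite sums $\sum_i\phi_i(X)\psi_i(Y)$ with continuous $\phi_i,\psi_i$. Taking $j$ large and using \eqref{eq:K}, we find such a sum whose difference from $K_0$ has $L^1$ norm at most $\delta$ in each variable, uniformly in the other. Schur's test finishes the proof.
\end{proof}

\begin{prop}\label{prop:W}
If $p<1$, there is exactly one positive $W\in C^0(M)$ with $\K(W^p)=W$.
\end{prop}

\begin{proof}
We use the metric of Thompson \cite{Th}. If $\|\phi-\psi\|_\infty=d$, then
\[
e^{-pd}\K(e^{p\psi})\le\K(e^{p\phi})\le e^{pd}\K(e^{p\psi}).
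\]
Thus $\phi\mapsto\ln\K(e^{p\phi})$ is a contraction of $C^0(M)$, and $\ln W$ is its fixed point.
\end{proof}

So for $p<1$ the unique solution of \eqref{eq:steady} is $S=W^p$, and for each $b\in\R$
\begin{equation}\label{eq:sep}
W_b(t)=\big((1-p)(t+b)\big)^{\frac1{1-p}}W,\qquad t>-b,
\end{equation}
solves $\pa_tW_b=\K(W_b^p)$.

\section{Existence and regularity}\label{s:ex}

For $p>1$, the vector field $f\mapsto\K(|f|^p)$ on $C^0(M)$ is of class $C^1$ and is Lipschitz on bounded sets. Hence \eqref{eq:w} has a unique maximal solution, which depends in a $C^1$ manner on time and on the initial datum. For $p<1$, the vector field is $C^1$ on the open set of positive functions, and $w$ denotes any maximal nonnegative solution.

In both cases $w$ increases in $t$, and $w(t)>0$ for $t>0$ by \eqref{eq:easy}. If $T^*<\infty$, then $w$ is unbounded. Otherwise $\pa_tw$ would be bounded, and $w(t)$ would have a positive limit in $C^0(M)$ from which the solution could be continued.

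\begin{lem}\label{lem:blowup}
If $1<p\le p_*$ and $T^*<\infty$, then $\|w(t)\|_{p+1}\to\infty$ as $t\uparrow T^*$.
\end{lem}

\begin{proof}
Suppose that this increasing quantity is bounded. The condition $p\le p_*$ means $(p-1)\frac n{2\sigma}\le p+1$, so $\|w^{p-1}\|_{n/2\sigma}$ is bounded too. Fix a finite $q>\max\{\frac n{n-2\sigma},\frac{pn}{2\sigma}\}$. By \eqref{eq:HLS} and H\"older's inequality,
\[
\|\pa_tw\|_q\le C\|w^{p-1}\|_{n/2\sigma}\|w\|_q\le C\|w\|_q.
\]
By Gronwall's inequality, $\|w\|_q$ is bounded on $[0,T^*)$. Now \eqref{eq:easy} with $r=q/p$ gives $\|\pa_tw\|_\infty\le C\|w\|_q^p\le C$. So $w$ is bounded, a contradiction.
\end{proof}

\section{Bounds at large time}\label{s:bounds}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Fix $t_0\in(0,T^*)$. Since $w(t_0)>0$, we can choose $b_1>-t_0$ close to $-t_0$ and $b_2$ large so that
\[
W_{b_1}<w<W_{b_2}
\]
at time $t_0$. As long as these inequalities hold, the differences $w-W_{b_1}$ and $W_{b_2}-w$ increase in $t$, because $K_0>0$. Hence they hold on $[t_0,T^*)$. It follows that $T^*=\infty$. Raising them to the power $p$ and using \eqref{eq:sep}, we get $t^{-\frac1{m-1}}u=c_mS+O(1/t)$.
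\end{proof}

From now on $1<p\le p_*$. Along the solution of \eqref{eq:w}, set
\[
V=\int w^{p+1},\qquad H=\int w^p\,\K(w^p),\qquad J=H\,V^{-\frac{2p}{p+1}}.
\]

\begin{prop}\label{prop:rate}
We have $T^*<\infty$. The function $J$ is nondecreasing, has a limit $J_*\in(0,\infty)$ as $t\uparrow T^*$, and
\begin{equation}\label{eq:rate}
\|w(t)\|_{p+1}^{1-p}=(p-1)\int_t^{T^*}J(s)\,\ud s.
\end{equation}
\end{prop}

\begin{proof}
We have $V'=(p+1)H$ and, by the symmetry of $K_0$, $H'=2p\int w^{p-1}(\pa_tw)^2$. Since $H=\int w^p\pa_tw$, the Cauchy-Schwarz inequality gives
\[
J'=2p\,V^{-\frac{2p}{p+1}}\Big(\int w^{p-1}(\pa_tw)^2-\frac{H^2}V\Big)\ge0.
\]
Also $J(0)>0$, and $J\le C$ by \eqref{eq:HLS2}. The positive function $Z=\|w\|_{p+1}^{1-p}$ satisfies
\[
Z'=-(p-1)J\le-(p-1)J(0).
\]
Therefore $T^*<\infty$. By Lemma \ref{lem:blowup}, $Z\to0$ as $t\uparrow T^*$, and \eqref{eq:rate} follows.
\end{proof}

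\begin{proof}[Proof of Theorem \ref{thm:A}(iii)]
Since $\|u\|_{m+1}=\|w\|_{p+1}^p$ and $\frac p{p-1}=\frac1{1-m}$, the limit exists by \eqref{eq:rate} and equals $((p-1)J_*)^{-\frac1{1-m}}$.
\end{proof}

We now rescale:
\begin{equation}\label{eq:rescale}
v(\tau)=\big((p-1)(T^*-t)\big)^{\frac1{p-1}}w(t),\qquad \tau=\frac1{p-1}\ln\frac{T^*}{T^*-t}\in[0,\infty).
\end{equation}
Then
\begin{equation}\label{eq:v}
\pa_\tau v=\K(v^p)-v,\qquad\mbox{that is,}\qquad v(\tau)=e^{-\tau}v(0)+\int_0^\tau e^{s-\tau}\K(v(s)^p)\,\ud s.
\end{equation}
By \eqref{eq:rate},
\begin{equation}\label{eq:mass}
J(0)\le\|v(\tau)\|_{p+1}^{1-p}\le J_*,\qquad \lim_{\tau\to\infty}\|v(\tau)\|_{p+1}^{1-p}=J_*.
\end{equation}
The energy
\[
E(f)=\frac1{m+1}\int f^{m+1}-\frac12\int f\,\K f
\]
has $L^2$ gradient $\N(f)=f^m-\K f$. Since $\N(v^p)=-\pa_\tau v$,
\begin{equation}\label{eq:energy}
\frac{\ud}{\ud\tau}E(v^p)=-p\int v^{p-1}(\pa_\tau v)^2.
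\end{equation}
By \eqref{eq:HLS2} and \eqref{eq:mass}, $E(v^p)$ is bounded.

\begin{prop}\label{prop:sub}
If $1<p<p_*$, then $v$ is bounded on $M\times[0,\infty)$.
\end{prop}

\begin{proof}
Since $p<p_*$, we can choose $r$ with $\max\{\frac n{2\sigma},\frac{p+1}p\}<r<\frac{p+1}{p-1}$. Then $\theta=p-\frac{p+1}r$ lies in $(0,1)$. By \eqref{eq:easy} and \eqref{eq:mass},
\[
\|\K(v^p)\|_\infty\le C\|v^p\|_r\le C\|v\|_\infty^\theta\|v\|_{p+1}^{\frac{p+1}r}\le C\|v\|_\infty^\theta.
\]
By \eqref{eq:v}, $L=\max_{s\le\tau}\|v(s)\|_\infty$ satisfies $L\le\|v(0)\|_\infty+CL^\theta$. This bounds $L$ independently of $\tau$.
\end{proof}

\section{The critical regime}\label{s:crit}

Throughout this section $p=p_*$.

\subsection{Long time existence and decay of the curvature}
We work first with the rescaled solution $v$. For $\tau>0$ put
\[
Q=\frac{\K(v^p)}v>0,\qquad \ud\mu=v^{p+1}\,\ud vol_{g_0}.
\]
By \eqref{eq:mass}, $\mu(M)$ is bounded.

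\begin{prop}\label{prop:Q}
For every $1\le q<\infty$, $\int|Q-1|^q\,\ud\mu\to0$ as $\tau\to\infty$.
\end{prop}

\begin{proof}
Consider the bilinear form $B(f,h)=\int fv^p\,\K(hv^p)$, whose kernel is positive. By the definition of $Q$, and by \eqref{eq:HLS2} and H\"older's inequality with $\frac{p+1}p<2$,
\begin{equation}\label{eq:B}
B(f,1)=\int fQ\,\ud\mu,\qquad |B(f,f)|\le C\Big(\int|f|^{\frac{p+1}p}\ud\mu\Big)^{\frac{2p}{p+1}}\le C\int f^2\,\ud\mu.
\end{equation}
From $\pa_\tau v=(Q-1)v$ we get $\pa_\tau Q=p\,v^{-1}\K((Q-1)v^p)-Q(Q-1)$. Hence, for $\phi\in C^1(0,\infty)$,
\begin{equation}\label{eq:phi}
\frac{\ud}{\ud\tau}\int\phi(Q)\,\ud\mu=p\,B(\phi'(Q),Q-1)+\int\big[(p+1)\phi(Q)-Q\phi'(Q)\big](Q-1)\,\ud\mu.
\end{equation}

\textit{Step 1.} Each moment $I_q=\int Q^q\,\ud\mu$, $q\ge0$, is bounded for $\tau\ge1$.

By H\"older's inequality we may assume $q\ge p+3$. Taking $\phi(Q)=Q^q$ in \eqref{eq:phi}, we find
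\begin{align*}
I_q'&=pq\,B(Q^{q-1},Q)-(q-p-1)I_{q+1}-(pq-q+p+1)I_q\\
&\le pq\,B(Q^{q-1},Q)-2I_{q+1}.
\end{align*}
For all $x,y,\va>0$,
\begin{equation}\label{eq:split}
x^{q-1}y\le\va x^q+\va^{1-\frac q2}x^{\frac q2}y^{\frac q2};
\end{equation}
the first term on the right suffices if $y\le\va x$, and the second if $y>\va x$. We apply this with $x=Q(X)$, $y=Q(Y)$ and $\va=\frac1{pq}$. By \eqref{eq:B},
\[
pq\,B(Q^{q-1},Q)\le B(Q^q,1)+C\,B(Q^{\frac q2},Q^{\frac q2})\le I_{q+1}+CI_q.
\]
Using H\"older's inequality once more, we obtain
\[
I_q'\le CI_q-I_{q+1}\le CI_q-c\,I_q^{1+\frac1q}.
\]
The right side is negative when $I_q$ is large, so $I_q$ is bounded.

\textit{Step 2.} Let $D=\int(Q-1)^2\,\ud\mu=\int v^{p-1}(\pa_\tau v)^2$. By \eqref{eq:energy}, $\int_1^\infty D\,\ud\tau<\infty$. By \eqref{eq:phi} with $\phi(Q)=(Q-1)^2$, together with \eqref{eq:B} and Step 1, $|D'|\le C(I_0+I_3)\le C$ for $\tau\ge1$. Therefore $D\to0$, and
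\[
\int|Q-1|^q\,\ud\mu\le D^{\frac12}\Big(\int(Q+1)^{2q-2}\,\ud\mu\Big)^{\frac12}\to0.\qedhere
\]
\end{proof}

The normalized flow differs from $v$ only by a change of scale and of time. In the next lemma $w$, $J$, $T^*$ and $v$ refer to \eqref{eq:w} with the same $u_0$ as in \eqref{eq:main}.

\begin{lem}\label{lem:normal}
Problem \eqref{eq:main} has a unique solution with $u^m\in C^1([0,\infty);C^0(M))$. It has the form
\begin{equation}\label{eq:kappa}
u(t)^m=\kappa(t)\,v(\tau(t))
\end{equation}
with $C^1$ functions $\kappa>0$ and $\tau$, where $\tau(t)>0$ for $t>0$. As $t\to\infty$, we have $\tau(t)\to\infty$, $\kappa(t)^{p-1}\to J_*$ and $a(t)\to J_*$.
\end{lem}

\begin{proof}
The equation for $\hat w=u^m$ is
\[
\pa_t\hat w=\K(|\hat w|^p)-a\hat w,\qquad a=\int|\hat w|^p\K(|\hat w|^p).
\]
Its right side is Lipschitz on bounded subsets of $C^0(M)$, so there is a unique maximal solution, defined on some $[0,\hat T)$. Put $A(t)=\int_0^ta$ and $s(t)=\int_0^te^{(1-p)A}$. As a function of $s$, $e^A\hat w$ solves \eqref{eq:w}. Thus $s(t)<T^*$ and
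\[
\hat w(t)=e^{-A(t)}w(s(t))\ge0,
\]
which gives \eqref{eq:kappa}. The volume $\hat V=\int\hat w^{p+1}$ satisfies $\hat V'=(p+1)a(1-\hat V)$, so it stays between $\hat V(0)$ and $1$. By homogeneity,
\begin{equation}\label{eq:hom}
a(t)=J(s(t))\,\hat V(t)^{\frac{2p}{p+1}},\qquad \|w(s(t))\|_{p+1}=e^{A(t)}\hat V(t)^{\frac1{p+1}}.
\end{equation}
In particular $c\le a\le C$.

If $\hat T<\infty$, then $\|w(s(t))\|_{p+1}$ is bounded, so $\sup s(t)<T^*$ by Lemma \ref{lem:blowup}. Then $\hat w$ is bounded and can be continued, which is impossible. Hence $\hat T=\infty$. Since $a\ge c$, we have $A\to\infty$ and $\hat V\to1$. Now \eqref{eq:hom} shows that $s(t)\to T^*$ and $a\to J_*$. Thus $\tau(t)\to\infty$, and by \eqref{eq:mass},
\[
\kappa^{p-1}=\hat V^{\frac{p-1}{p+1}}\|v\|_{p+1}^{1-p}\to J_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:kappa},
\[
\ud vol_g=\kappa^{p+1}\ud\mu,\qquad Q^g_{K_0}-a=\kappa^{p-1}(Q-1)+(\kappa^{p-1}-a).
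\]
Apply Lemma \ref{lem:normal} and Proposition \ref{prop:Q}.
\end{proof}

\subsection{Global bound via an invariant cone}
Let $M=\Sn$ with the kernel \eqref{eq:sphere}. Put $\alpha=\frac{n-2\sigma}2$, so that $\alpha(p+1)=n$. For $\rho>1$, let $\CC_\rho$ be the set of nonnegative $f\in C^0(\Sn)$ such that
\begin{equation}\label{eq:cone}
|\xi-z|^\alpha f(\xi)\le|\zeta-z|^\alpha f(\zeta)
\end{equation}
whenever $\xi,\zeta\in\Sn$, $z\in\R^{n+1}$, $|z|=\rho$, and $\xi$ lies on the segment from $z$ to $\zeta$. This is a closed convex cone.

\begin{lem}\label{lem:cone}
The cones $\CC_\rho$ have the following properties.
\begin{itemize}
\item[(a)] If $f\in\CC_\rho$, then $f(\xi)\le\big(1+\frac{|\xi-\zeta|}{\rho-1}\big)^\alpha f(\zeta)$ for all $\xi,\zeta\in\Sn$.
\item[(b)] Every positive Lipschitz function belongs to $\CC_\rho$ for some $\rho>1$.
\item[(c)] If $f\in\CC_\rho$, then $\K(f^p)\in\CC_\rho$.
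\end{itemize}
\end{lem}

\begin{proof}
Let $R=\sqrt{\rho^2-1}$. If $\xi\ne\zeta$ and $z$ are as in \eqref{eq:cone}, then $|\xi-z||\zeta-z|=R^2$, by the power of the point $z$ with respect to $\Sn$. Hence
\begin{equation}\label{eq:ratio}
\frac{|\zeta-z|}{|\xi-z|}=1+\frac{|\xi-\zeta|}{|\xi-z|},\qquad \rho-1\le|\xi-z|<R.
\end{equation}

(a) Given $\xi\ne\zeta$, let $z$ be the point where the ray from $\zeta$ through $\xi$ meets $\{|z|=\rho\}$, and use \eqref{eq:cone} and \eqref{eq:ratio}.

(b) Let $d=|\xi-\zeta|\le2$, and suppose that $f(\xi)\le e^{Ld}f(\zeta)$ for all $\xi,\zeta$. By Bernoulli's inequality, the ratio in \eqref{eq:ratio} is at least $1+d/R\ge(1+2/R)^{d/2}$. So \eqref{eq:cone} holds once $R$ is so small that $(1+2/R)^{\alpha/2}\ge e^L$.

(c) Fix $z$ with $|z|=\rho$, and write $\tilde f(\xi)=|\xi-z|^\alpha f(\xi)$. The inversion
\[
\xi^*=z+\frac{R^2(\xi-z)}{|\xi-z|^2}
\]
exchanges the two points at which a line through $z$ meets $\Sn$. It maps the cap $\Sigma=\{\xi\in\Sn:|\xi-z|<R\}$ onto the complement of $\overline\Sigma$ in $\Sn$. Condition \eqref{eq:cone} at $z$ says that $\tilde f(\xi)\le\tilde f(\xi^*)$ on $\Sigma$. Set
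\[
G(\xi,\zeta)=c_{n,\sigma}\Big(\frac{|\xi-z||\zeta-z|}{|\xi-\zeta|^2}\Big)^\alpha,\qquad \ud\nu(\zeta)=\frac{\ud vol_{g_0}(\zeta)}{|\zeta-z|^n}.
\]
Since $|\xi^*-\zeta^*|=\frac{R^2|\xi-\zeta|}{|\xi-z||\zeta-z|}$, the inversion preserves $\nu$, and $G(\xi^*,\zeta^*)=G(\xi,\zeta)$. Moreover $G(\xi,\zeta)\ge G(\xi,\zeta^*)$ for $\xi,\zeta\in\Sigma$, because
\[
\frac{|\xi-\zeta^*|^2}{|\zeta^*-z|}-\frac{|\xi-\zeta|^2}{|\zeta-z|}=\frac{(R^2-|\xi-z|^2)(R^2-|\zeta-z|^2)}{R^2|\zeta-z|}.
\]
Let $h=\K(f^p)$. As $\alpha(p+1)=n$, we have $\tilde h(\xi)=\int_{\Sn}G(\xi,\zeta)\tilde f(\zeta)^p\,\ud\nu(\zeta)$. Folding this integral onto $\Sigma$, we obtain for $\xi\in\Sigma$
\[
\tilde h(\xi^*)-\tilde h(\xi)=\int_\Sigma\big[G(\xi,\zeta)-G(\xi,\zeta^*)\big]\big[\tilde f(\zeta^*)^p-\tilde f(\zeta)^p\big]\,\ud\nu(\zeta)\ge0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:harnack}
Suppose that $w(0)\in C^1(\Sn)$, and let $0<t_0<T^*$. Then $w\in C^1(\Sn\times(0,T^*))$ and
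\[
|\nabla\ln w|\le C\quad\mbox{on }\Sn\times[t_0,T^*).
\]
Consequently $v$ is bounded on $\Sn\times[0,\infty)$.
\end{thm}

\begin{proof}
The map $O\mapsto w(0)\circ O$ is $C^1$ from $SO(n+1)$ to $C^0(\Sn)$, and the solution with this initial datum is $w(t)\circ O$. By the $C^1$ dependence on initial data, $(O,t)\mapsto w(O\xi_1,t)$ is $C^1$ for a fixed $\xi_1\in\Sn$. Since $O\mapsto O\xi_1$ is a surjective submersion, $w$ is $C^1$.

By Lemma \ref{lem:cone}(b), $w(t_0)\in\CC_\rho$ for some $\rho$. For $t_0\le t<T^*$ consider the Picard iterates
\[
w_0(t)=w(t_0),\qquad w_{j+1}(t)=w(t_0)+\int_{t_0}^t\K(w_j(s)^p)\,\ud s.
\]
By induction and Lemma \ref{lem:cone}(c), $w_j(t)\in\CC_\rho$ and $0\le w_j\le w$. The vector field is Lipschitz on bounded sets, so $w_j\to w$ uniformly on compact time intervals. Hence $w(t)\in\CC_\rho$, and Lemma \ref{lem:cone}(a) gives $|\nabla\ln w(t)|\le\alpha/(\rho-1)$. Thus $\max v\le C\min v\le C\|v\|_{p+1}$ for large $\tau$, and \eqref{eq:mass} bounds $v$.
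\end{proof}

\section{Convergence}\label{s:conv}

We return to a general $M$ and $1<p\le p_*$. We use the inequality of \L ojasiewicz \cite{Lo}: if $\Gamma$ is real analytic near a critical point $y_0\in\R^k$, there are $\gamma\in(1,2]$ and $C$ such that
\begin{equation}\label{eq:Loj}
|\Gamma(y)-\Gamma(y_0)|\le C|\nabla\Gamma(y)|^\gamma\qquad\mbox{for }y\mbox{ near }y_0.
\end{equation}
By the binomial series, $E$ and $\N$ are real analytic on the open set of positive functions in $C^0(M)$.

\begin{lem}\label{lem:LS}
For every positive $S\in C^0(M)$ there are $\gamma\in(1,2]$ and $C$ such that
\[
|E(f)-E(S)|\le C\|\N(f)\|_2^\gamma\qquad\mbox{for all }f\mbox{ near }S\mbox{ in }C^0(M).
\]
\end{lem}

\begin{proof}
If $\N(S)\ne0$, this follows from continuity. So let $\N(S)=0$. Take a ball $U\subset C^0(M)$ centered at $S$ whose elements have values in a fixed compact interval $I\subset(0,\infty)$. Let $2\delta=\min_{x\in I}mx^{m-1}$, and take $\F$ from Lemma \ref{lem:rank}. The analytic map
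\[
\Phi(f)=\N(f)+\F f=f^m-(\K-\F)f
\]
satisfies
\begin{equation}\label{eq:inj}
\|\Phi(f)-\Phi(h)\|_2\ge\delta\|f-h\|_2\qquad\mbox{for }f,h\in U.
\end{equation}
Its derivative $mS^{m-1}-(\K-\F)$ at $S$ is invertible on $C^0(M)$, by a Neumann series. By the analytic inverse function theorem \cite[\S15]{De}, $\Phi$ has an analytic local inverse $\Psi$, defined near $\Phi(S)=\F S$ and with values in $U$.

For $f$ near $S$ put $\hat f=\Psi(\F f)$. Then $\Phi(f)-\Phi(\hat f)=\N(f)$, so \eqref{eq:inj} gives $\delta\|f-\hat f\|_2\le\|\N(f)\|_2$. On $U$, the map $\N$ is Lipschitz for the $L^2$ norm. Hence $\|\N(h)\|_2\le C\|\N(f)\|_2$ for every $h$ on the segment from $f$ to $\hat f$. Integrating the gradient of $E$ along this segment, we get
\[
|E(f)-E(\hat f)|\le C\|\N(f)\|_2^2.
\]
Let $\Gamma$ be the restriction of $E\circ\Psi$ to the finite dimensional space $\F(C^0(M))$. It is analytic near its critical point $\F S$, and $|\nabla\Gamma(\F f)|\le C\|\N(\hat f)\|_2\le C\|\N(f)\|_2$ by the chain rule. So \eqref{eq:Loj} gives
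\[
|E(\hat f)-E(S)|=|\Gamma(\F f)-\Gamma(\F S)|\le C\|\N(f)\|_2^\gamma.
\]
Adding the last two displays proves the lemma, since $\gamma\le2$.
\end{proof}

\begin{thm}\label{thm:conv}
If the rescaled solution $v$ is bounded, then it converges uniformly, as $\tau\to\infty$, to a positive solution $W\in C^0(M)$ of $\K(W^p)=W$.
\end{thm}

\begin{proof}
By \eqref{eq:easy} and \eqref{eq:mass}, $\K(v^p)\ge c\|v\|_{p+1}^{p+1}/\|v\|_\infty\ge c$. So \eqref{eq:v} gives $c\le v\le C$ for $\tau\ge1$. Since $\K$ is compact and
\[
v(\tau)=e^{-\tau}v(0)+\K\Big(\int_0^\tau e^{s-\tau}v(s)^p\,\ud s\Big),
\]
the orbit of $v$ is precompact in $C^0(M)$. Thus the set $\Omega$ of limit points of $v(\tau)^p$ as $\tau\to\infty$ is compact and consists of positive functions. By \eqref{eq:energy}, $E(v^p)$ decreases to a limit $E_\infty$, and $E=E_\infty$ on $\Omega$.

We apply Lemma \ref{lem:LS} uniformly on $\Omega$, as in \cite{AB}. Cover $\Omega$ by finitely many of the neighborhoods it provides, and let $\gamma$ be the smallest of their exponents. For all large $\tau$, $v(\tau)^p$ lies in one of these neighborhoods. Since $\N(v^p)=-\pa_\tau v$ is bounded, the function $\mathcal E=E(v^p)-E_\infty\ge0$ then satisfies
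\[
\mathcal E\le C\|\pa_\tau v\|_2^\gamma,\qquad -\mathcal E'\ge c\|\pa_\tau v\|_2^2.
\]
If $\mathcal E$ vanishes at some time, then $v$ is stationary from that time on. Otherwise
\[
-\frac{\ud}{\ud\tau}\mathcal E^{1-\frac1\gamma}\ge c\|\pa_\tau v\|_2
\]
for large $\tau$. In both cases $\int_1^\infty\|\pa_\tau v\|_2\,\ud\tau<\infty$. So $v(\tau)$ converges in $L^2$, and by precompactness uniformly, to some $W\ge c$. Then $\pa_\tau v$ converges to $\K(W^p)-W$, which must therefore vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
We have $T^*<\infty$ by Proposition \ref{prop:rate}. By Proposition \ref{prop:sub} and Theorem \ref{thm:conv}, $v^p$ converges uniformly to a solution $S=W^p$ of \eqref{eq:steady}. Finally, \eqref{eq:rescale} says that $(T^*-t)^{\frac1{1-m}}u(t)=c_mv(\tau)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:normal} and Theorems \ref{thm:harnack} and \ref{thm:conv}, $u=\kappa^pv^p$ is $C^1$ for $t>0$ and converges uniformly to a positive multiple of $W^p$, where $W=\K(W^p)>0$.

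It remains to identify $W$. Let $\varphi(x)=\frac2{1+|x|^2}$, and let $F(x)=(\varphi(x)x,\,1-\varphi(x))$ be the inverse stereographic projection. Since $|F(x)-F(y)|^2=\varphi(x)\varphi(y)|x-y|^2$, the function $h=\varphi^\alpha\,W\circ F$ satisfies
\[
h(x)=c_{n,\sigma}\int_{\R^n}\frac{h(y)^{p_*}}{|x-y|^{n-2\sigma}}\,\ud y.
\]
By \cite{CLO,Li}, for $n\ge1$ and $0<2\sigma<n$ every positive continuous solution of this equation has the form $(b_1+b_2|x-x_0|^2)^{-\alpha}$ with $b_1,b_2>0$ and $x_0\in\R^n$. As $\varphi|x|^2=2-\varphi$, it follows that $W^{-1/\alpha}$ is the restriction to $\Sn$ of an affine function. Being positive, it is a multiple of $2+(\lambda^2-1)(1-\xi\cdot\xi_0)$ for some $\lambda\ge1$ and $\xi_0\in\Sn$. Since $p\alpha=\frac{n+2\sigma}2$, the function $W^p$ is a positive multiple of $\bar U_{\xi_0,\lambda}$.
\end{proof}

\end{document}
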